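\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\cR}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Beyond the threshold by monotonicity]
{Beyond the threshold by monotonicity:\\
a short proof of the Duyckaerts--Roudenko dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duyckaerts and Roudenko on scattering
and blow-up of finite variance solutions of
$i\partial_t u+\Delta u+|u|^{p-1}u=0$ above the mass-energy threshold, in all
the cases covered by their statement. In the scattering regime, a monotone
quantity built from the variance and its derivative shows that the potential
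energy decays at the rate of the free flow. For energy-subcritical powers the
proof needs only the local theory, the virial identities, the sharp
Gagliardo--Nirenberg inequality and one Strichartz estimate. For the
energy-critical power, global existence is reduced by a change of variables to
the known theorem below the threshold.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the focusing nonlinear
Schr\"odinger (NLS) equation
\begin{equation}\label{E:NLS}
i\partial_t u+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0,\qquad x\in\cR^N,
\end{equation}
whose flow preserves the mass and the energy
$$
M[u]=\int|u|^2,\qquad E[u]=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.
$$
The scaling of the equation singles out the Sobolev exponent
$s_c=\frac N2-\frac2{p-1}$. We assume $p>1$ and $0<s_c\le1$, and write
$$
\theta=\frac{N(p-1)}4>1,\qquad \mu=\frac{1-s_c}{s_c}\ge0 .
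$$

The data belong to $\Sigma=\{f\in H^1(\cR^N): xf\in L^2\}$. We use the standard
local theory (see \cite{C}, and also \cite{KM,TV} for $s_c=1$). If
$u_0\in\Sigma$, there is a unique maximal solution $u\in C([0,T_+),\Sigma)$, and
$u\in L^q_{\rm loc}([0,T_+),W^{1,r})$ for every admissible pair $(q,r)$. If
$s_c<1$ and $u$ is bounded in $H^1$, then $T_+=\infty$. If $s_c=1$, then $u$ is
also the maximal $\dot H^1$ solution. The variance
$V(t)=\int|x|^2|u(x,t)|^2\,dx$ is of class $C^2$, with
\begin{equation}\label{E:virial}
V_t=4\im\int x\cdot\nabla u\,\bar u,\qquad
V_{tt}=16E[u]-\frac{16(\theta-1)}{p+1}\int|u|^{p+1}.
\end{equation}

\subsection{The dichotomy below and above the threshold}
When $s_c<1$, the ground state $Q$ is the positive radial $H^1$ solution of
$\Delta Q-(1-s_c)Q+Q^p=0$. When $s_c=1$, that is, $N\ge3$ and
$p=\frac{N+2}{N-2}$, it is
$$
Q=W=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}.
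$$
The mass-energy of a solution is
$\mathcal{ME}=M[u]^\mu E[u]/(M[Q]^\mu E[Q])$. For $\mathcal{ME}<1$, comparison
of $u_0$ with $Q$ decides between scattering and blow-up. In the
energy-critical case this is due to Kenig and Merle \cite{KM} (radial data,
$N=3,4,5$) and to Killip and Visan \cite{KV} ($N\ge5$). For the
energy-subcritical case see \cite{HR,DHR,FXC,G}. Duyckaerts and Roudenko found
the following extension, in which $\mathcal{ME}$ may be arbitrarily large.

\begin{theorem}[{\cite[Theorem 1.4]{DR}}]\label{T:main}
Let $0<s_c\le1$, and let $u$ solve \eqref{E:NLS} with
$u_0\in\Sigma\setminus\{0\}$. Suppose that
\begin{equation}\label{E:cond}
M[u]^\mu\Big(E[u]-\frac{V_t(0)^2}{32V(0)}\Big)\le M[Q]^\mu E[Q].
\end{equation}

\noindent\underline{\bf Part 1} (Blow-up). If $V_t(0)\le0$ and
$$
M[u]^{1-s_c}\Big(\int|u_0|^{p+1}\Big)^{s_c}
>M[Q]^{1-s_c}\Big(\int Q^{p+1}\Big)^{s_c},
$$
then $T_+<\infty$.
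\smallskip

\noindent\underline{\bf Part 2} (Boundedness and scattering). If $V_t(0)\ge0$ and
$$
M[u]^{1-s_c}\Big(\int|u_0|^{p+1}\Big)^{s_c}
<M[Q]^{1-s_c}\Big(\int Q^{p+1}\Big)^{s_c},
$$
then
\begin{equation}\label{E:bound}
\limsup_{t\to T_+}M[u]^{1-s_c}\Big(\int|u(t)|^{p+1}\Big)^{s_c}
<M[Q]^{1-s_c}\Big(\int Q^{p+1}\Big)^{s_c}.
\end{equation}
If in addition $s_c<1$, or $N\ge5$, or $u_0$ is radial, then $T_+=\infty$ and
$u$ scatters: $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.
\end{theorem}

\begin{remark}
In \cite{DR}, condition \eqref{E:cond} is written as
$\mathcal{ME}\,\big(1-\frac{V_t(0)^2}{32E[u]V(0)}\big)\le1$, and scattering for
$s_c=1$ is stated in $\dot H^1$.
\end{remark}

\subsection{Earlier proofs and the present one}
The hard part of Theorem \ref{T:main} is scattering. The earlier proofs known
to us first obtain \eqref{E:bound}, and then show that every solution obeying
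\eqref{E:bound} scatters, with or without finite variance. In \cite{DR} this
criterion is proved by the method of \cite{KM}: profile decomposition,
construction of a critical element, and rigidity. For $s_c<1$, Dinh \cite{Di}
proved it with the interaction Morawetz method of Dodson and Murphy \cite{DM}.
Also for $s_c<1$, Hamano \cite{H} recently reproved the theorem in terms of the
action, using a profile decomposition for the criterion.

We do not use this criterion, and we do not reprove it. Instead we keep working
with the variance. Under the assumptions of Part 2, an explicit function of $V$
and $V_t$ is monotone (see \eqref{E:mono}), and this gives
\begin{equation}\label{E:decay}
\int|u(t)|^{p+1}\le C\,t^{-\frac{N(p-1)}2}.
\end{equation}
For a global solution, scattering follows from \eqref{E:decay} by one
Strichartz estimate. Thus, when $s_c<1$, there is no compactness argument, no
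Morawetz estimate, no perturbation theory, and no appeal to results at or below
the threshold.

When $s_c=1$, a bound in $H^1$ does not give $T_+=\infty$. For this point alone
we quote the theorem of \cite{KM,KV} below the threshold and the standard
stability theorem; both are stated in \S\ref{SS:crit}. The proof in \cite{DR}
relies on these results too, and some such input is to be expected, since
Theorem \ref{T:main} includes scattering below the threshold for all data in
$\Sigma$ with $V_t(0)\ge0$. The difference is that \cite{DR} goes through the
arguments of \cite{KM,KV} again at higher energies, whereas here the passage to
higher energies is a change of variables.

Several ingredients are borrowed. Applying the Gagliardo--Nirenberg inequality
after removing a quadratic phase is an idea of Banica \cite{B}, used in
\cite{DR} together with the function $\sqrt V$. Section \ref{S:bounded} is a
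condensed form of the trapping argument of \cite{DR}, close to its version in
\cite[Section 4]{H}. Obtaining decay from virial identities, and scattering
from decay, goes back to Ginibre and Velo \cite{GV} for the defocusing
equation. Cazenave and Weissler \cite{CW} proved that rapidly decaying
solutions scatter, and applied the pseudo-conformal transformation to data with
a quadratic phase. Comparison with a global energy-critical solution on short
time intervals is used, for instance, in \cite{TVZ}. What we add is the
monotonicity formula \eqref{E:mono} and the reduction in
Proposition \ref{P:global}.

Section \ref{S:bounded} contains the proofs of blow-up and of \eqref{E:bound}.
Section \ref{S:scatt} treats decay, global existence for $s_c=1$, and
scattering, in this order.

\section{Blow-up and boundedness}\label{S:bounded}

The sharp Gagliardo--Nirenberg inequality \cite{W}, which for $s_c=1$ is the
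sharp Sobolev inequality \cite{A,T}, says that for $f\in H^1$
\begin{equation}\label{E:GN}
\frac{M[f]^\mu\int|f|^{p+1}}{M[Q]^\mu\int Q^{p+1}}\le
\left(\frac{M[f]^\mu\int|\nabla f|^2}{M[Q]^\mu\int|\nabla Q|^2}\right)^{\theta}.
\end{equation}
The Pohozaev identity $\int|\nabla Q|^2=\frac{2\theta}{p+1}\int Q^{p+1}$ gives
\begin{equation}\label{E:Poh}
E[Q]=\frac{\theta-1}{p+1}\int Q^{p+1}=\frac{\theta-1}{2\theta}\int|\nabla Q|^2 .
\end{equation}

Let $u$ be a nonzero solution with data in $\Sigma$, and let
$E_*=(M[Q]/M[u])^\mu E[Q]>0$ be the threshold energy at its mass. Define
\begin{equation}\label{E:def}
z=\sqrt V,\qquad h=\frac1{E_*}\Big(E[u]-\frac{z_t^2}8\Big),\qquad
y=\frac{M[u]^\mu\int|u|^{p+1}}{M[Q]^\mu\int Q^{p+1}} .
\end{equation}
On $[0,T_+)$, the function $z$ is positive and $C^2$, $h$ is $C^1$, and $y$ is
positive and continuous.

\begin{lemma}\label{L:ODE}
On $[0,T_+)$ we have
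\begin{gather}
z\,z_{tt}=8E_*(h-y),\label{E:ODE}\\
y\le\max(h,y)^\theta.\label{E:constraint}
\end{gather}
In particular,
\begin{equation}\label{E:impl}
y(t)<1\ \Longrightarrow\ y(t)<h(t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:Poh}, $\frac{\theta-1}{p+1}\int|u|^{p+1}=E_*y$. Hence
\eqref{E:virial} reads $V_{tt}=16(E[u]-E_*y)$, and
$zz_{tt}=\frac12V_{tt}-z_t^2$ gives \eqref{E:ODE}.

Next, set
\begin{equation}\label{E:v}
v=e^{-i\frac{z_t}{4z}|x|^2}u,\qquad
k=\frac{M[u]^\mu\int|\nabla v|^2}{M[Q]^\mu\int|\nabla Q|^2}
=\frac{\theta-1}{2\theta E_*}\int|\nabla v|^2 .
\end{equation}
Since $\im\int x\cdot\nabla u\,\bar u=\frac12zz_t$,
$$
\int|\nabla v|^2=\int|\nabla u|^2-\frac{z_t}{z}\im\int x\cdot\nabla u\,\bar u
+\frac{z_t^2}{4z^2}V=\int|\nabla u|^2-\frac{z_t^2}4 .
$$
Thus $E[v]=E_*h$. On the other hand, $E[v]=\frac{E_*}{\theta-1}(\theta k-y)$ by
the definition of the energy. Therefore
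\begin{equation}\label{E:k}
k=\Big(1-\frac1\theta\Big)h+\frac1\theta\,y\le\max(h,y).
\end{equation}
Inequality \eqref{E:GN} for $f=v(t)$ is $y\le k^\theta$, which proves
\eqref{E:constraint}. Finally, if $h\le y$, then \eqref{E:constraint} gives
$y\le y^\theta$, so that $y\ge1$. This is \eqref{E:impl}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}: Part 1 and the bound \eqref{E:bound}}
Put $\sigma=-1$ in Part 1 and $\sigma=1$ in Part 2. Since
$z_t^2/8=V_t^2/(32V)$, the hypotheses are
$$
h(0)\le1,\qquad \sigma\big(1-y(0)\big)>0,\qquad \sigma z_t(0)\ge0 .
$$
We claim that
\begin{equation}\label{E:sign}
\sigma(h-y)>0\quad\text{on }[0,T_+).
\end{equation}
At $t=0$ this follows from $h(0)\le1<y(0)$ in Part 1, and from \eqref{E:impl}
in Part 2. Suppose that $h-y$ has a first zero $T\in(0,T_+)$. By \eqref{E:ODE},
$\sigma z_t$ increases strictly on $[0,T]$ from a nonnegative value, so $h$
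decreases strictly there. Then $y(T)=h(T)<h(0)\le1$, contrary to
\eqref{E:impl}. This proves \eqref{E:sign}.

It follows that $\sigma z_t$ is strictly increasing and $h$ is strictly
decreasing on all of $[0,T_+)$. Fix $t_1\in(0,T_+)$. Then
$$
\sigma z_t(t_1)>0,\qquad \eta:=h(t_1)<1 .
$$

\noindent\underline{The case $\sigma=-1$.} For $t\in[t_1,T_+)$ we have
$0<z(t)\le z(t_1)-|z_t(t_1)|(t-t_1)$. Hence $T_+<\infty$.
\smallskip

\noindent\underline{The case $\sigma=1$.} By \eqref{E:sign},
\eqref{E:constraint} and $z(t)\ge z(t_1)+z_t(t_1)(t-t_1)$, there is $c>0$ such
that
\begin{equation}\label{E:trap}
0<y<h\le\eta,\qquad y\le h^\theta,\qquad V_t>0,\qquad V\ge ct^2
\qquad\text{on }[t_1,T_+).
\end{equation}
The inequality $y<\eta<1$ gives \eqref{E:bound}. By conservation of mass and
energy, $u$ is bounded in $H^1$. In particular, $T_+=\infty$ if $s_c<1$.

\section{Scattering}\label{S:scatt}

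Throughout this section $u$ satisfies the hypotheses of Part 2, so that
\eqref{E:trap} holds.

\subsection{Decay of the potential energy}

\begin{proposition}\label{P:decay}
There is a constant $C$, depending on $u$, such that \eqref{E:decay} holds on
$[t_1,T_+)$.
\end{proposition}

\begin{proof}
By \eqref{E:def} and \eqref{E:ODE},
$h_t=-\frac{z_tz_{tt}}{4E_*}=-\frac{V_t}{V}(h-y)$. Using \eqref{E:trap}, we get
\begin{equation}\label{E:mono}
\frac{d}{dt}\Big[(h^{1-\theta}-1)\,V^{1-\theta}\Big]
=(\theta-1)\,\frac{V_t}{V^{\theta}}\,\Big(1-\frac{y}{h^\theta}\Big)\ge0 .
\end{equation}
The quantity in square brackets is positive at $t_1$, because $h(t_1)<1$, and
it is always smaller than $(hV)^{1-\theta}$. As $\theta>1$, it follows that $hV$
is bounded on $[t_1,T_+)$. Hence
$y\le h^\theta\le C'V^{-\theta}\le C''t^{-2\theta}$, which is \eqref{E:decay}.
\end{proof}

\subsection{Global existence in the energy-critical case}\label{SS:crit}
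In this subsection $s_c=1$, so that $\mu=0$ and $E_*=E[W]$. For an interval
$I$, let $S(I)=L^{\frac{2(N+2)}{N-2}}(\cR^N\times I)$. We quote two results.
The first concerns only energies below that of $W$. It is
\cite[Theorem 1.7]{KV} for $N\ge5$ and is proved in \cite[Section 5]{KM} for
$N=3,4$, in both cases together with the energy trapping of
\cite[Theorem 3.9]{KM}; see also the discussion of Conjecture 1.6 in \cite{KV}.

\begin{theorem}[Kenig--Merle, Killip--Visan]\label{T:below}
For each $\eta\in(0,1)$ there is $L=L(N,\eta)$ with the following property. Let
$w_0\in\dot H^1$, radial if $N=3,4$, satisfy $E[w_0]\le\eta E[W]$ and
$\|\nabla w_0\|_{L^2}<\|\nabla W\|_{L^2}$. Then the solution $w$ of
\eqref{E:NLS} with data $w_0$ is global, and
$$
\sup_{s\in\cR}\|\nabla w(s)\|_{L^2}\le\|\nabla W\|_{L^2},\qquad
\|w\|_{S(\cR)}\le L .
$$
\end{theorem}

The second belongs to the local theory. It is a special case of
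\cite[Theorem 3.8]{KV2}, a version of the stability theorem of \cite{TV}.

\begin{theorem}[Stability]\label{T:stab}
For $A,L>0$ there is $\varepsilon=\varepsilon(N,A,L)>0$ with the following
property. Let $I=[0,\tau]$, and let $U\in C(I,\dot H^1)$ solve
$i\partial_tU+\Delta U+|U|^{p-1}U=R$, with
$$
\sup_{t\in I}\|\nabla U(t)\|_{L^2}\le A,\qquad \|U\|_{S(I)}\le L,\qquad
\|\nabla R\|_{L^1(I,L^2)}\le\varepsilon .
$$
Then the solution of \eqref{E:NLS} with data $U(0)$ exists on all of $I$.
\end{theorem}

Theorem \ref{T:below} need not apply to $u(t)$, whose energy may be large. It
does apply to the function $v(t)$ of \eqref{E:v}, and we shall restore the
missing phase at the cost of a linear error term.

\begin{proposition}\label{P:global}
If $N\ge5$ or $u_0$ is radial, then $T_+=\infty$.
\end{proposition}

\begin{proof}
Assume $T_+<\infty$. Since $h>0$, we have $0\le z_t<\sqrt{8E[u]}$. Hence there
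are constants $Z,B>0$ such that
$$
z(0)\le z\le Z,\qquad 0\le z_t/z\le B\qquad\text{on }[0,T_+).
$$
Let $t_0\in[t_1,T_+)$ and $\beta=z_t(t_0)/z(t_0)$. None of the constants below
depends on $t_0$.
\smallskip

\noindent\emph{Step 1. Removing the phase.}
The function $w_0=v(t_0)=e^{-i\beta|x|^2/4}u(t_0)$ lies in $\Sigma$, and it is
radial if $u_0$ is. By the proof of Lemma \ref{L:ODE}, in particular
\eqref{E:k}, and by \eqref{E:trap},
$$
E[w_0]=h(t_0)E[W]\le\eta E[W],\qquad
\frac{\|\nabla w_0\|_{L^2}^2}{\|\nabla W\|_{L^2}^2}=k(t_0)\le\eta<1 .
$$
Let $w$ and $L$ be given by Theorem \ref{T:below}. Then
$w\in C([0,\infty),\Sigma)$. The first identity in \eqref{E:virial} and the
Cauchy--Schwarz inequality give
$\frac{d}{ds}\|xw(s)\|_{L^2}\le2\|\nabla W\|_{L^2}$, so
$$
\|xw(s)\|_{L^2}\le Z+2\|\nabla W\|_{L^2}\qquad\text{for }0\le s\le1 .
$$

\noindent\emph{Step 2. Restoring the phase.}
For $0\le t\le1$ put $\ell=1+\beta t\in[1,1+B]$ and $s=t/\ell\in[0,1]$. The
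pseudo-conformal transformation
$$
\mathcal Pf(x,t)=\ell^{-N/2}\,e^{i\frac{\beta|x|^2}{4\ell}}\,
f\Big(\frac x\ell,\frac t\ell\Big)
$$
satisfies
$(i\partial_t+\Delta)\mathcal Pf=\ell^{-2}\,\mathcal P(i\partial_sf+\Delta f)$.
Let $U=\ell\,\mathcal Pw\in C([0,1],H^1)$. Then $U(0)=u(t_0)$. Since
$p-1=\frac4{N-2}$, the extra factor $\ell$ gives
$|U(x,t)|^{p-1}=\ell^{-2}|w(x/\ell,s)|^{p-1}$, and therefore
$$
i\partial_tU+\Delta U+|U|^{p-1}U=\frac{i\beta}{\ell}\,U=:R .
$$
Changing variables, with $ds=\ell^{-2}dt$, we find
$$
\|U\|_{S([0,1])}=\|w\|_{S([0,\frac1{1+\beta}])}\le L,\qquad
\|\nabla U(t)\|_{L^2}\le\|\nabla w(s)\|_{L^2}
+\frac{\beta\ell}2\|xw(s)\|_{L^2}\le A,
$$
where $A$ depends only on $N$, $B$ and $Z$, by Step 1. Consequently
$\|\nabla R\|_{L^1([0,\tau],L^2)}\le AB\tau$ for $\tau\le1$.

Take $\tau=\min\big(1,\varepsilon(N,A,L)/(AB)\big)$. By Theorem \ref{T:stab},
$u$ exists on $[t_0,t_0+\tau]$. Since $\tau$ is independent of $t_0$, we reach a
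contradiction by choosing $t_0>T_+-\tau$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}
We return to the range $0<s_c\le1$. In every case where scattering is asserted,
we now know that $T_+=\infty$. Let
$$
r=p+1,\qquad q=\frac{p+1}\theta,\qquad \frac1m=1-\frac2q .
$$
Then $\frac2q+\frac Nr=\frac N2$ and $q\ge2$, so $(q,r)$ is admissible. For
$s_c=1$ it is the endpoint pair of \cite{KT}, and $m=\infty$.

By Proposition \ref{P:decay}, the function $a(t)=\|u(t)\|_{L^r}^{p-1}$ is at
most $Ct^{-2(p-1)/q}$ for $t\ge t_1$. Since $q<p+1<2p$, we have
$\frac{2(p-1)}q>\frac1m$. Hence $\|a\|_{L^m(T,\infty)}\to0$ as $T\to\infty$,
also when $m=\infty$.

Let $I=[T,T']$ with $T\ge t_1$. H\"older's inequality gives
\begin{equation}\label{E:Holder}
\big\||u|^{p-1}u\big\|_{L^{q'}(I,W^{1,r'})}
\le C\|a\|_{L^m(T,\infty)}\|u\|_{L^q(I,W^{1,r})},
\end{equation}
and so, by the Strichartz estimate,
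$$
\|u\|_{L^q(I,W^{1,r})}\le C\|u(T)\|_{H^1}
+C\|a\|_{L^m(T,\infty)}\|u\|_{L^q(I,W^{1,r})},
$$
with $C$ independent of $I$. The left-hand side is finite by the local theory.
Fix $T$ so large that the last term can be absorbed, and let $T'\to\infty$. We
obtain $u\in L^q([T,\infty),W^{1,r})$, and then
$|u|^{p-1}u\in L^{q'}([T,\infty),W^{1,r'})$ by \eqref{E:Holder}. Finally,
Duhamel's formula and the dual Strichartz estimate give, for $t'>t\ge T$,
$$
\big\|e^{-it'\Delta}u(t')-e^{-it\Delta}u(t)\big\|_{H^1}
\le C\big\||u|^{p-1}u\big\|_{L^{q'}([t,\infty),W^{1,r'})} .
$$
The right-hand side tends to $0$ as $t\to\infty$. Thus $e^{-it\Delta}u(t)$
converges in $H^1$, and Theorem \ref{T:main} is proved. \qed

\begin{remark}
Radial symmetry enters only through Theorem \ref{T:below}. The proof therefore
covers nonradial data in any dimension in which that statement, with its
uniform bound, holds without symmetry. Nonradial scattering below the threshold
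is treated by Dodson \cite{Do} for $N=4$, and in the recent preprint of Su and
Zhao \cite{SZ} for $N=3$.
\end{remark}

\end{document}
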